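\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\cg}{\check{g}}
\newcommand{\cn}{\check{\nabla}}
\newcommand{\cE}{\check{\mathcal{E}}}
\newcommand{\sd}{\mathsf{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

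\title[Stability of steady solitons on line bundles]{Stability and instability of steady Ricci solitons on complex line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the linear stability of every complete steady gradient Ricci soliton in Appleton's ansatz on a complex line bundle over a positive K\"ahler--Einstein manifold. The soliton is strictly stable, neutrally stable, or unstable according as the degree of the bundle is greater than, equal to, or less than the Fano index of the base. In particular, Appleton's noncollapsed solitons are strictly linearly stable in all even dimensions and over all bases, and hence dynamically stable by a theorem of Deruelle. This extends a four-dimensional theorem of Law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A steady Ricci soliton is a fixed point of Ricci flow modulo diffeomorphisms, and the noncollapsed ones are the basic models for Type II singularities. One expects a flow with generic initial data to see only those models that attract nearby solutions. This makes it important to know which of the known solitons are \emph{stable}.

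For steady solitons, positive results have mostly required a curvature condition or a K\"ahler structure. Deruelle \cite{deruelle} showed that strict linear stability implies dynamical stability under mild hypotheses, and verified it for the Bryant soliton. Han, Hebbar and \v{S}e\v{s}um \cite{hhs} recently applied his theory to four-dimensional solitons with nonnegative sectional curvature and $\mathbb{Z}_2\times O(3)$ symmetry. Steady K\"ahler--Ricci solitons are linearly stable, by work of Naff--Ozuch \cite{naff-ozuch} in real dimension four and Lavoyer--Thompson \cite{lavoyer-thompson} in general. In the other direction, the Ricci-flat Taub--Bolt metric is unstable; see Biquard--Ozuch \cite{biquard-ozuch} and Hughes \cite{hughes}.

This paper concerns the following family. Let $(N,\bar g)$ be a closed connected K\"ahler--Einstein manifold of complex dimension $n\geq1$, with $\Ric_{\bar g}=2m\bar g$, where $m=n+1$. Let $p$ be its Fano index, the largest integer dividing $c_1(N)$. For an integer $k\geq1$, let $\pi:M\to N$ be the complex line bundle with first Chern class $-\frac kp c_1(N)$. If $N=\CP^n$, then $p=n+1$ and $M=\mathcal{O}(-k)$. Away from the zero section, \emph{Appleton's ansatz} is
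\begin{equation}\label{eq:ansatz}
 g=ds^2+a(s)^2\sigma^2+b(s)^2\pi^*\bar g,\qquad f=f(s),\qquad \Ric=\nabla^2f,
\end{equation}
where $\sigma$ is a connection form on the circle bundle.

For every $k$, Stolarski \cite{stolarski}, Wink \cite{wink} and Appleton \cite{appleton} constructed a one-parameter family of complete solitons of this form. For $k\leq p$, the ansatz also contains the Ricci-flat metrics of Calabi \cite{calabi}, B\'erard-Bergery \cite{bb} and Page--Pope \cite{page-pope}. For $k>p$, Appleton found a noncollapsed member of the family. It is unique, by Deng--Wang \cite{deng-wang} and Law \cite{law}, and by Ribeiro--Tran \cite{ribeiro-tran} in dimension four.

To define stability, let $\Rm(h)_{ij}=\Rm_{kijl}h^{kl}$, with the sign convention $\Rm(g)=\Ric$, and let $\Delta_f=\Delta+\nabla_{\nabla f}$. For a smooth compactly supported symmetric $2$-tensor $h$, set
\[
 \calE[h]=\int_M\big(|\nabla h|^2-2\ip{\Rm(h)}{h}\big)e^f .
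\]
Integrals are taken with respect to $\dvol_g$ unless another measure is shown. The soliton is \emph{linearly stable} if $\calE\geq0$, and \emph{linearly unstable} otherwise. It is \emph{strictly linearly stable} if $\calE[h]\geq\mu\int_M|h|^2e^f$ for some $\mu>0$ and all $h$.

Law \cite[Theorem 1.3]{law} proved that the noncollapsed soliton is strictly linearly stable when $N=\CP^1$ and $k\geq3$. We settle the question for all solitons of the form \eqref{eq:ansatz} on these bundles, collapsed or not.

\begin{theorem}\label{thm:main}
Let $N$ be any positive K\"ahler--Einstein manifold, and let $(M,g,f)$ be a complete steady gradient Ricci soliton of the form \eqref{eq:ansatz}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k>p$, then $(M,g,f)$ is strictly linearly stable.
\item If $k=p$, then $g$ is K\"ahler and linearly stable, but not strictly: the operator $\Delta_f+2\Rm$ has nontrivial kernel in $L^2(e^f)$.
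\item If $k<p$, then $(M,g,f)$ is linearly unstable.
\end{enumerate}
\end{theorem}

Since $c_1(K_M)=\frac{k-p}{p}\pi^*c_1(N)$, stability is decided by the sign of the canonical bundle of $M$. Part (i) covers all of Appleton's noncollapsed solitons, in particular those on $\mathcal{O}_{\CP^n}(-k)$ for $k>n+1$. It also applies when the base is an unstable Einstein manifold, such as $\CP^1\times\CP^1$ \cite{chi}. It follows from an inequality whose constant does not depend on the dimension, the base, or the soliton.

\begin{theorem}\label{thm:weighted}
In the setting of Theorem \ref{thm:main}, suppose $k>p$. Then every smooth compactly supported symmetric $2$-tensor $h$ on $M$ satisfies
\[
 \calE[h]\geq\frac12\int_M\Big(\frac{a}{b^2}-\frac{b'}{b}\Big)^2|h|^2e^f
 \geq\frac12\Big(1-\frac pk\Big)^2\int_M\frac{a^2}{b^4}\,|h|^2e^f .
\]
\end{theorem}

\begin{remark}
Part (ii) of Theorem \ref{thm:main} is included to complete the picture. The K\"ahler solitons on $K_N$ go back to Cao \cite{cao} for $N=\CP^n$, and their linear stability is a case of \cite{naff-ozuch,lavoyer-thompson}. Part (iii) includes the known instability of Taub--Bolt. We do not prove nonlinear instability in case (iii), and we do not treat the Taub--NUT-like solitons on $\C^m$ from \cite[\S8]{appleton}, whose boundary conditions are different.
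\end{remark}

The proof in \cite{law} uses the representation theory of $U(2)$, a Weitzenb\"ock formula for anti-self-dual forms, and computer algebra. A general base has no symmetry and its curvature is not known, so we need a different argument. We keep one idea from \cite{law}, attributed there to Ozuch, which is to exploit that $g$ is conformally K\"ahler. We transfer the whole energy to the K\"ahler metric. There the curvature is absorbed by the Weitzenb\"ock formulas of \cite{koiso,dww,hall-murphy}, used as in \cite{lavoyer-thompson}. The conformal change leaves first-order error terms, and the main new step is to absorb them by completing three squares. What remains is an algebraic quadratic form that does not involve the curvature of $N$, and its positivity can be checked by hand.

As in \cite[Corollary 1.4]{law}, Deruelle's theorem converts part (i) into a nonlinear statement.

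\begin{corollary}\label{cor:dynamical}
If $k>p$, then every soliton in Theorem \ref{thm:main} is dynamically stable. That is, given $I>0$ there is $\varepsilon>0$ with the following property. Any smooth metric $\tilde g$ with $\|\tilde g-g\|_{L^2(e^f)}\leq I$ and $\|\tilde g-g\|_{L^\infty}<\varepsilon$ is the initial value of an immortal Ricci flow which, modulo diffeomorphisms, converges to $g$ in every $C^\ell$ norm.
\end{corollary}

The sections are arranged as follows.

In \S\ref{sec:ode}, we describe the geometry of the ansatz and prove the ODE estimates that we need.

In \S\ref{sec:energy}, we prove a lower bound for $\calE$ that holds on any conformally K\"ahler steady soliton.

In \S\ref{sec:stable}, we evaluate this bound on \eqref{eq:ansatz} and prove Theorem \ref{thm:weighted}.

In \S\ref{sec:radial}, we construct a radial tensor that is neutral for $k=p$ and destabilizing for $k<p$.

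In \S\ref{sec:conclusion}, we deduce Theorem \ref{thm:main} and Corollary \ref{cor:dynamical}.

\section{The solitons and their ODE estimates}\label{sec:ode}

\subsection{The ansatz}

Let $\bar\omega$ be the K\"ahler form of $N$, and normalize $\sigma$ by $d\sigma=2\pi^*\bar\omega$. Smoothness along the zero section, which we identify with $N$, means that $a$ extends to a smooth odd function, that $b$ and $f$ extend to smooth even functions, and that
\[
 a'(0)=\kappa:=\frac{mk}{p}.
\]
We scale so that $b(0)=1$, and take $f(0)=0$. By completeness, $a$ and $b$ are defined and positive on $(0,\infty)$. If $n=1$, then $N=\CP^1$, $p=2$ and $\kappa=k$. Hence, in every dimension,
\begin{equation}\label{eq:kappa}
 k>p\quad\Longrightarrow\quad \kappa>m\ \text{ and }\ \kappa\geq3 .
\end{equation}

Let $w=e^fab^{2n}$ be the radial density of $e^f\dvol_g$, and put
\[
 A=\frac{a'}{a},\qquad B=\frac{b'}{b},\qquad D=\frac{a}{b^2},\qquad F=f',\qquad H=\frac{w'}{w}=F+A+2nB .
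\]
Then $D'=(A-2B)D$. The soliton equations \cite[(2.1)--(2.3)]{appleton}, where $f$ has the opposite sign, become
\begin{equation}\label{eq:soliton}
 A'=2nD^2-HA,\qquad B'=\frac{2m}{b^2}-2D^2-HB,\qquad H'=-A^2-2nB^2 .
\end{equation}
Letting $s\to0$ in the second equation gives $B'(0)=m$. We also use the standard facts that $R\geq0$ on a complete steady soliton and that
\begin{equation}\label{eq:c}
 F'+HF=\Delta_ff=R+|\nabla f|^2=:c
\end{equation}
is constant.

\subsection{The conformally K\"ahler structure}

Let $e_0=\partial_s$, and let $e_1$ be the unit vector dual to $a\sigma$. We call vectors orthogonal to $e_0,e_1$ horizontal. Define $J$ by $Je_0=e_1$, $Je_1=-e_0$, and by the complex structure of $N$ on horizontal vectors. It extends smoothly over the zero section. For horizontal lifts $X,Y$ of vector fields on $N$, the Koszul formula gives
\begin{equation}\label{eq:connection}
\begin{gathered}
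 \nabla_{e_0}e_0=\nabla_{e_0}e_1=0,\qquad \nabla_{e_1}e_0=Ae_1,\qquad \nabla_{e_1}e_1=-Ae_0,\\
 \nabla_Xe_0=\nabla_{e_0}X=BX,\qquad \nabla_Xe_1=\nabla_{e_1}X=D\,JX,\\
 \nabla_XY=\bar\nabla_XY-B\ip XY e_0-D\ip{JX}{Y}e_1,
\end{gathered}
\end{equation}
where $\bar\nabla_XY$ is lifted from $N$. The failure of $g$ to be K\"ahler is measured by
\[
 E=D-B,\qquad u(s)=\int_0^sE .
\]
Since $E$ is smooth and odd, $u$ is a smooth function on $M$.

\begin{lemma}\label{lem:kahler}
The metric $\cg=e^{2u}g$ is K\"ahler with respect to $J$.
\end{lemma}

\begin{proof}
The Levi-Civita connection of $\cg$ is
\[
 \cn_XY=\nabla_XY+du(X)Y+du(Y)X-\ip XY\nabla u .
\]
The term $du(X)Y$ does not affect derivatives of endomorphisms. The last two terms vanish when $X=e_0$. In the other directions, they replace $A$ by $A+E$ and $B$ by $D$ in \eqref{eq:connection}. The resulting formulas commute with $J$, so $\cn J=0$.
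\end{proof}

\subsection{Basic properties of solutions}

Define
\[
 G=F-2nE,\qquad y=a(H+A),\qquad \Lambda=\frac{y-2m}{b^2},\qquad P=(A+E)E-E' .
\]
Thus $H=A+G+2nD$ and $y(0)=2\kappa$. The function $y$, the variables $x,v$ used below, and (for $n=1$) the function $b^2P$ were introduced in \cite{law}.

\begin{lemma}\label{lem:identities}
We have
\begin{gather}
 y'=2na(D+B)E,\qquad E'+HE=\Lambda+2DE,\label{eq:yE}\\
 F'=AF-2nP,\qquad G'=AG-2nE^2,\qquad P'+(H+A)P=F(D+B)E .\label{eq:FGP}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:soliton}, $(H+A)'+A(H+A)=2n(D^2-B^2)$, which is the equation for $y$. Next,
\[
 E'+HE=(H+A-2B)D-\frac{2m}{b^2}+2D^2=\Lambda+2DE .
\]
Expanding the definition of $P$ gives $P=B'-AB+B^2+D^2$. Hence
\[
 F'=H'-A'-2nB'=AF-2nP .
\]
Subtracting $2nE'=2n(A+E)E-2nP$ gives the equation for $G$. Finally, differentiating \eqref{eq:c} gives $F''+HF'=(A^2+2nB^2)F$. Substituting $F'=AF-2nP$ and $A'+HA=2nD^2$ yields the equation for $P$.
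\end{proof}

The following facts are due to Appleton \cite[Corollary 3.5, Lemmas 4.1, 4.2, 7.1, and Theorem 6.1]{appleton}; see also the summary in \cite[\S2]{deng-wang}.

\begin{lemma}\label{lem:appleton}
Suppose $k>p$. Then $a',b',f',f''>0$ and $a\leq b$ for all $s>0$, and $b\to\infty$ as $s\to\infty$.
\end{lemma}

The three cases of Theorem \ref{thm:main} are distinguished by the sign of $E$.

\begin{lemma}\label{lem:sign}
If $k>p$, then $E>0$, $y'>0$ and $y>2\kappa$ on $(0,\infty)$. If $k=p$, then $E\equiv0$. If $k<p$, then $E<0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $E(0)=0$, $E'(0)=\kappa-m$ and $y(0)-2m=2(\kappa-m)$.

Suppose $k>p$, so that $B>0$. As long as $E>0$, \eqref{eq:yE} shows that $y$ increases. At a first positive zero of $E$ we would then have $E'=\Lambda>0$, which is impossible.

Suppose $k<p$. As long as $E<0$, we have $B>D>0$, so $y$ decreases. At a first positive zero of $E$ we would have $E'=\Lambda<0$, which is again impossible.

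Suppose $k=p$. The second equation in \eqref{eq:yE} has the integrating factor $w\exp(-2\int_0^sD)\sim\kappa s$. Integrating both equations over a short interval $[0,\varepsilon]$ gives
\[
 \sup|E|\leq C\varepsilon\sup|y-2m|\leq C'\varepsilon^2\sup|E| .
\]
So $E$ and $y-2m$ vanish near $s=0$. They solve a linear system that is regular for $s>0$, so they vanish identically.
\end{proof}

\begin{lemma}\label{lem:decay}
If $k>p$, then $c>0$, $\Ric\geq0$, and $|{\Rm}|\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The eigenvalues of $\Ric=\nabla^2f$ are $F'$, $AF$ and $BF$, so the first two claims follow from Lemma \ref{lem:appleton}. We have $0<B<D\leq1/b\to0$. For $s\geq1$ we have $H\geq F(1)>0$, so $A'\leq2nD^2-F(1)A$ and hence $A\to0$. Since $F^2\leq c$, the function $H$ is bounded at infinity, and \eqref{eq:soliton} gives $A',B'\to0$. By \eqref{eq:connection} and $D'=(A-2B)D$,
\[
 |{\Rm}|\leq C\big(b^{-2}+A^2+B^2+D^2+|A'|+|B'|\big),
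\]
where $C$ depends only on $(N,\bar g)$. The right side tends to zero.
\end{proof}

\subsection{ODE estimates for \texorpdfstring{$k>p$}{k>p}}

The stability proof uses the ODEs only through the next proposition and the identities above. Set
\begin{equation}\label{eq:V}
 V=\tfrac12(H+A)G-\tfrac14G^2-nE^2 .
\end{equation}

\begin{proposition}\label{prop:ode}
Suppose $k>p$. Then for all $s>0$,
\[
 \Big(1-\frac pk\Big)D\leq E<D,\qquad \Lambda\geq5nE^2,\qquad G\geq2E,\qquad V\geq\tfrac14G^2+6nE^2 .
\]
\end{proposition}

\begin{proof}
Put $x=aD=a^2/b^2$ and $v=B/D$, so that $E=(1-v)D$. By Lemmas \ref{lem:appleton} and \ref{lem:sign}, $0<x\leq1$ and $0<v<1$. Also $v(0)=m/\kappa=p/k$, and \eqref{eq:soliton} gives
\begin{equation}\label{eq:v}
 av'=2m-yv-2x(1-v^2).
\end{equation}

\emph{Step 1: bounds for $v$.} Since $y>2\kappa$, \eqref{eq:v} shows that $v'<0$ wherever $v\geq m/\kappa$. Thus $v\leq p/k$, which is the first assertion. We next claim that
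\begin{equation}\label{eq:yv}
 yv>2n+2v^2 .
\end{equation}
This holds at $s=0$, where $yv=2n+2$. At a first point of equality, \eqref{eq:v} gives $av'=2(1-x)(1-v^2)\geq0$. Since $y'>0$ and $y>4$, at that point
\[
 (yv-2v^2)'=y'v+(y-4v)v'>0 .
\]
This is a contradiction, so \eqref{eq:yv} holds.

\emph{Step 2: the bound for $\Lambda$.} Since $b^{-2}\geq D^2$, it suffices to show that $y-2m\geq5n(1-v)^2$. By \eqref{eq:yv},
\[
 y-2m>\frac{2(1-v)(n-v)}{v}.
\]
If $n\geq2$, then $2(n-v)\geq n(2-v)\geq5nv(1-v)$, because $5v^2-6v+2>0$. If $n=1$ and $v\leq2/5$, then $2(1-v)^2/v\geq5(1-v)^2$. If $n=1$ and $v\geq2/5$, then \eqref{eq:kappa} gives $y-2m>2>5(1-v)^2$. This covers all cases.

\emph{Step 3: the bound for $G$.} Let $Z=FE-2P$. By \eqref{eq:FGP} and $E'=(A+E)E-P$,
\[
 Z'=FE\,(2A-E-4B)+P\,(G+4A+4nB).
\]
Substituting $P=(FE-Z)/2$, we obtain
\begin{equation}\label{eq:Z}
 Z'+\big(2A+2nB+\tfrac12G\big)Z=FE\big(4A+\tfrac12G+(2n-4)B-E\big).
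\end{equation}
Since $1/a\geq D$, we have $G+2A=y/a-2nD\geq2(\kappa-n)D$. As $A>0$, the last factor in \eqref{eq:Z} is therefore at least
\[
 (\kappa-n)D+(2n-4)B-E=(\kappa-m)E+(\kappa+n-4)B,
\]
which is nonnegative by \eqref{eq:kappa}. The integrating factor $a^2b^{2n}\exp(\frac12\int_0^sG)$ vanishes at $s=0$, and $Z$ is bounded there. Hence $Z\geq0$. Using \eqref{eq:FGP} and $F-2mE=G-2E$, we find
\[
 (G-2E)'=A(G-2E)-2mE^2+2P=(A+E)(G-2E)-Z .
\]
If $G-2E$ were negative somewhere, it would be decreasing from then on. But $G-2E=F-2mE\geq-2m/b$, and $b\to\infty$. Thus $G\geq2E$.

\emph{Step 4: the bound for $V$.} We have $H+A=y/a\geq yD$, so \eqref{eq:yv} gives
\[
 \frac{H+A}{E}>\frac{2n+2v^2}{v(1-v)}>8n+1 .
\]
The second inequality holds because $(8n+3)v^2-(8n+1)v+2n$ has discriminant $1-8n<0$. Both $G$ and $H+A-G=2A+2nD$ are at least $2E$. Hence
\[
 G(H+A-G)\geq2E(H+A)-4E^2\geq(16n-2)E^2 .
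\]
It follows that
\[
 2V=G(H+A-G)+\tfrac12G^2-2nE^2\geq\tfrac12G^2+(14n-2)E^2\geq\tfrac12G^2+12nE^2 .\qedhere
\]
\end{proof}

\section{An energy inequality on conformally K\"ahler solitons}\label{sec:energy}

In this section, $(M^{2m},g,f)$ is any steady gradient Ricci soliton such that $\cg=e^{2u}g$ is K\"ahler for some smooth function $u$. We write $J$ for the complex structure and $n=m-1$. No symmetry is assumed.

\subsection{Conventions and statement}

Symmetric $2$-tensors are regarded as self-adjoint endomorphisms. The Levi-Civita connection $\cn$ of $\cg$ is applied to $1$-forms and to endomorphisms. All norms, traces and identifications of vectors with $1$-forms use $g$. The letter $i$ is summed over a $g$-orthonormal frame $\{e_i\}$. On differential $q$-forms, the inner product is $1/q!$ times the tensor inner product. Define
\[
 \theta=du,\qquad \varphi=f-2nu,\qquad \nu=d\varphi,\qquad V=\tfrac12\Delta_f\varphi-\tfrac14|\nu|^2,
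\]
and
\begin{equation}\label{eq:Theta}
 \Theta=\cn\theta=\nabla^2u-2\theta\otimes\theta+|\theta|^2g .
\end{equation}
We will see in \S\ref{sec:stable} that this $V$ agrees with \eqref{eq:V}.

Split $h=S+U$, where $S$ commutes with $J$ and $U$ anticommutes with $J$. Put
\[
 t=\tr h=\tr S,\qquad \hat S=S-\tfrac t2I,\qquad \hat h=h-\tfrac t2I .
\]

\begin{proposition}\label{prop:energy}
For every smooth compactly supported $h$, we have $\calE[h]\geq\int_M\calV(h)\,e^f$, where
\begin{equation}\label{eq:calV}
\begin{aligned}
 \calV(h)={}&4(\Delta_fu-|\theta|^2)|S|^2-8\ip{\Theta}{S^2}-8\ip{S\nu}{S\theta}+(8-4n)|S\theta|^2\\
 &-4n|h\theta|^2+16\ip{\hat S\theta}{h\theta}-8|\hat S\theta|^2-4\ip{\hat S\nu}{U\theta}+V|U|^2 .
\end{aligned}
\end{equation}
\end{proposition}

For a $1$-form $\beta$ and a self-adjoint endomorphism $h$, define the weighted divergences
\[
 \Div\beta=(\cn_i\beta)(e_i)+\ip{\nu}{\beta},\qquad \Div h=(\cn_ih)e_i+h\nu .
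\]
Since $(\cn_i\beta)(e_i)=\dv\beta+2n\ip\theta\beta$, we have $\Div\beta=\dv\beta+\ip{df}{\beta}$. Thus $\int_M(\Div\beta)e^f=0$ when $\beta$ has compact support, and $\Div\theta=\Delta_fu$. The product rule reads $\Div(h\beta)=\ip{\Div h}{\beta}+\ip{\cn\beta}{h}$. Taking the divergences of $h^2\theta$, $t\,h\theta$ and $|h|^2\theta$, we get
\begin{align}
 \int_M\ip{(\cn_ih)\theta}{he_i}e^f&=-\int_M\big(\ip{\Div h}{h\theta}+\ip{\Theta}{h^2}\big)e^f,\label{eq:ibp1}\\
 \int_M\ip{dt}{h\theta}e^f&=-\int_Mt\big(\ip{\Div h}{\theta}+\ip\Theta h\big)e^f,\label{eq:ibp2}\\
 \int_M\ip{\theta}{d|h|^2}e^f&=-\int_M(\Delta_fu)|h|^2e^f .\label{eq:ibp3}
\end{align}

Finally, define the energy of the endomorphism $h$ in the K\"ahler metric by
\[
 \cE[h]=\int_M\big(|\cn h|_{\cg}^2-2\ip{\Rm_{\cg}(h)}{h}_{\cg}\big)e^\varphi\,\dvol_{\cg}.
\]
We have $e^\varphi\dvol_{\cg}=e^{2u}e^f\dvol_g$ and $|\cn h|^2=e^{2u}|\cn h|_{\cg}^2$. The other quadratic expressions of order two in $h$ scale in the same way. So integral formulas for $\cE$ may be written with $g$-contractions and the measure $e^f\dvol_g$, and we always write them that way.

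\subsection{The conformal change}

\begin{lemma}\label{lem:conformal}
We have
\[
 \calE[h]=\cE[h]+\int_M\Big(-8\ip{\Div h}{h\theta}+4\ip{h\nu}{h\theta}+4n|h\theta|^2+8|\hat h\theta|^2-4t\ip\Theta h\Big)e^f .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_iY=\theta(Y)e_i-\ip{e_i}{Y}\theta$. Then $\nabla_ih=\cn_ih-[\Gamma_i,h]$, and
\[
 [\Gamma_i,h]=C_i+C_i^T,\qquad C_i=e_i\otimes h\theta-he_i\otimes\theta .
\]
Summing over $i$, we have
\[
 |C_i|^2=2m|h\theta|^2+|\theta|^2|h|^2-2t\ip{h\theta}{\theta},\qquad
 \tr(C_i^2)=|h\theta|^2+|h\theta|^2-2|h\theta|^2=0 .
\]
Therefore
\begin{equation}\label{eq:conf1}
 |[\Gamma_i,h]|^2=4m|h\theta|^2+2|\theta|^2|h|^2-4t\ip{h\theta}{\theta}.
\end{equation}
Next, $\ip{\cn_ih}{[\Gamma_i,h]}=2\ip{\Div h-h\nu}{h\theta}-2\ip{(\cn_ih)\theta}{he_i}$. By \eqref{eq:ibp1},
\begin{equation}\label{eq:conf2}
 -2\int_M\ip{\cn_ih}{[\Gamma_i,h]}e^f=\int_M\big(-8\ip{\Div h}{h\theta}+4\ip{h\nu}{h\theta}-4\ip\Theta{h^2}\big)e^f .
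\end{equation}

For the curvature term, choose the frame to diagonalize $h$, with eigenvalues $h_i$. Then $\ip{\Rm(h)}{h}=\sum_{i\neq j}K_{ij}h_ih_j$, where $K_{ij}$ are the sectional curvatures. Under the conformal change,
\[
 K_{ij}=e^{2u}\check K_{ij}+T_{ii}+T_{jj},\qquad
 T=\nabla^2u-\theta\otimes\theta+\tfrac12|\theta|^2g=\Theta+\theta\otimes\theta-\tfrac12|\theta|^2g .
\]
So $-2\ip{\Rm(h)}{h}$ exceeds the curvature term of $\cE$ by
\begin{equation}\label{eq:conf3}
\begin{aligned}
 4\ip T{h^2}-4t\ip Th={}&4\ip\Theta{h^2}+4|h\theta|^2-2|\theta|^2|h|^2\\
 &-4t\ip\Theta h-4t\ip{h\theta}\theta+2t^2|\theta|^2 .
\end{aligned}
\end{equation}
Add \eqref{eq:conf1}, \eqref{eq:conf2} and \eqref{eq:conf3}, and use
\[
 (4m+4)|h\theta|^2-8t\ip{h\theta}\theta+2t^2|\theta|^2=4n|h\theta|^2+8|\hat h\theta|^2 .\qedhere
\]
\end{proof}

\subsection{The K\"ahler Weitzenb\"ock formulas}

Since $\cg$ is K\"ahler, its connection and its curvature action preserve the splitting $h=S+U$. Hence $\cE[h]=\cE[S]+\cE[U]$. Define
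\[
 \omega=\ip{J\cdot}{\cdot},\qquad \alpha=\ip{JS\cdot}{\cdot},\qquad
 \sd\alpha=e_i\wedge\ip{J(\cn_iS)\cdot}{\cdot}=e^{-2u}d(e^{2u}\alpha).
\]

\begin{lemma}\label{lem:weitzenbock}
We have
\begin{align*}
 \cE[S]&=\int_M\big(2|\sd\alpha|^2+2|\Div S|^2+2(\Delta_fu)|S|^2-4\ip{S\nu}{S\theta}-4n|S\theta|^2\big)e^f,\\
 \cE[U]&\geq\int_M\big(2|\Div U-\tfrac12U\nu|^2+V|U|^2\big)e^f .
\end{align*}
\end{lemma}

\begin{proof}
On a K\"ahler manifold, the action of $2\Rm$ on $S$ corresponds to the full-curvature term in the Bochner formula for the associated $(1,1)$-form; see \cite{hall-murphy} or \cite[\S3.1]{lavoyer-thompson}. Since $|S|^2=2|\alpha|^2$, the Bochner formula for the Hodge Laplacian of $\cg$ with weight $e^\varphi$ gives
\[
 \cE[S]=\int_M\big(2|\sd\alpha|^2+2|\Div S|^2-2\ip{\Ric_{\cg}-\cn^2\varphi}{S^2}\big)e^f .
\]
The conformal change formulas are
\begin{align*}
 \Ric_{\cg}&=\Ric-2n(\nabla^2u-\theta\otimes\theta)-(\Delta u+2n|\theta|^2)g,\\
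 \cn^2\varphi&=\nabla^2f-2n\nabla^2u-\theta\otimes\nu-\nu\otimes\theta+\ip\theta\nu g .
\end{align*}
Using $\Ric=\nabla^2f$, we get
\[
 \Ric_{\cg}-\cn^2\varphi=2n\,\theta\otimes\theta+\theta\otimes\nu+\nu\otimes\theta-(\Delta_fu)g .
\]
This proves the first formula.

For the second, we use Koiso's formula \cite{koiso}; see \cite{dww} or \cite[\S3.2]{lavoyer-thompson} for the form valid on every K\"ahler manifold. It states that a compactly supported symmetric tensor $W$ anticommuting with $J$ satisfies
\[
 \int\big(|\nabla W|^2-2\ip{\Rm(W)}{W}\big)=\int\Big(2\sum_{j,l,q}|\nabla_jW_{lq}-\nabla_lW_{jq}|^2+2|\dv W|^2\Big).
\]
Here everything refers to the K\"ahler metric, the measure is unweighted, and $j,l,q$ run over a unitary frame of $T^{1,0}$. Following \cite{lavoyer-thompson}, apply this on $(M,\cg)$ to $W=e^{\varphi/2}U$, and discard the first square. We have $(\cn_iW)e_i=e^{\varphi/2}(\Div U-\frac12U\nu)$, and
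\[
 \int_M|\cn U+\tfrac12\nu\otimes U|^2e^f
 =\int_M\big(|\cn U|^2-(\tfrac12\Delta_f\varphi-\tfrac14|\nu|^2)|U|^2\big)e^f .
\]
The inequality for $\cE[U]$ follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}

We will complete the square in $\sd\alpha$ using the $3$-form
\[
 \gamma=\theta\wedge\alpha+h\theta\wedge\omega .
\]
Its second summand cancels the term $t\ip\Theta h$ in Lemma \ref{lem:conformal}. Its first summand doubles the term $(\Delta_fu)|S|^2$ in Lemma \ref{lem:weitzenbock}.

\begin{lemma}\label{lem:gamma}
We have
\begin{equation}\label{eq:gammanorm}
 |\gamma|^2=\tfrac12|\theta|^2|S|^2-|S\theta|^2-2\ip{\hat S\theta}{h\theta}+n|h\theta|^2
\end{equation}
and
\begin{equation}\label{eq:gammacross}
\begin{aligned}
 -8\int_M\ip{\sd\alpha}{\gamma}e^f=\int_M\Big(&8\ip{\Div S}{U\theta}+4t\ip{\Div h}{\theta}+4t\ip\Theta h\\
 &+2(\Delta_fu)|S|^2-8\ip\Theta{S^2}-8\ip{S\nu}{h\theta}\Big)e^f .
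\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $S_1,S_2$ be self-adjoint and commute with $J$, with associated $2$-forms $\alpha_1,\alpha_2$. For $1$-forms $\beta_1,\beta_2$,
\begin{align*}
 \ip{\beta_1\wedge\alpha_1}{\beta_2\wedge\alpha_2}
 &=\ip{\beta_1}{\beta_2}\ip{\alpha_1}{\alpha_2}-\ip{\iota_{\beta_2}\alpha_1}{\iota_{\beta_1}\alpha_2}\\
 &=\tfrac12\ip{\beta_1}{\beta_2}\ip{S_1}{S_2}-\ip{S_1\beta_2}{S_2\beta_1}.
\end{align*}
Taking $S_1,S_2\in\{S,I\}$ gives \eqref{eq:gammanorm}. Taking $\beta_1=e_i$ and $S_1=\cn_iS$ gives
\begin{align*}
 \ip{\sd\alpha}{\theta\wedge\alpha}&=\tfrac14\ip{\theta}{d|S|^2}-\ip{(\cn_iS)\theta}{Se_i},\\
 \ip{\sd\alpha}{h\theta\wedge\omega}&=\tfrac12\ip{dt}{h\theta}-\ip{\Div S-S\nu}{h\theta}.
\end{align*}
Integrate the first line using \eqref{eq:ibp1} and \eqref{eq:ibp3} for $S$, and the second using \eqref{eq:ibp2}. Adding the results gives \eqref{eq:gammacross}.
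\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Combine Lemmas \ref{lem:conformal} and \ref{lem:weitzenbock}, and use
\[
 2|\sd\alpha|^2=2|\sd\alpha+2\gamma|^2-8\ip{\sd\alpha}\gamma-8|\gamma|^2\geq-8\ip{\sd\alpha}\gamma-8|\gamma|^2
\]
together with \eqref{eq:gammacross}. The terms $t\ip\Theta h$ cancel. The terms linear in the divergences add up to
\[
 -8\ip{\Div h}{h\theta}+8\ip{\Div S}{U\theta}+4t\ip{\Div h}{\theta}
 =-8\ip{\Div S}{\hat S\theta}-8\ip{\Div U}{\hat h\theta}.
\]
Hence $\calE[h]\geq\int_M(I_1+I_2+I_3+I_4)e^f$, where
\begin{align*}
 I_1&=2|\Div S|^2-8\ip{\Div S}{\hat S\theta},\\
 I_2&=2|\Div U-\tfrac12U\nu|^2-8\ip{\Div U}{\hat h\theta}+8|\hat h\theta|^2,\\
 I_3&=4\ip{h\nu}{h\theta}-4\ip{S\nu}{S\theta}-8\ip{S\nu}{h\theta},\\
 I_4&=4(\Delta_fu)|S|^2-8\ip\Theta{S^2}+4n|h\theta|^2-4n|S\theta|^2-8|\gamma|^2+V|U|^2 .
\end{align*}
Completing two more squares,
\begin{align*}
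 I_1&=2|\Div S-2\hat S\theta|^2-8|\hat S\theta|^2\geq-8|\hat S\theta|^2,\\
 I_2&=2|\Div U-\tfrac12U\nu-2\hat h\theta|^2-4\ip{U\nu}{\hat h\theta}\geq-4\ip{U\nu}{\hat h\theta}.
\end{align*}
Moreover,
\[
 I_3-4\ip{U\nu}{\hat h\theta}=-8\ip{S\nu}{S\theta}-4\ip{\hat S\nu}{U\theta}.
\]
Substituting \eqref{eq:gammanorm} into $I_4$ now gives \eqref{eq:calV}.
\end{proof}

\section{The stability inequality for \texorpdfstring{$k>p$}{k>p}}\label{sec:stable}

We return to the ansatz \eqref{eq:ansatz}. By Lemma \ref{lem:kahler}, Proposition \ref{prop:energy} applies to all compactly supported tensors on $M$. It remains to bound $\calV(h)$ from below at points with $s>0$.

\subsection{Calculation of \texorpdfstring{$\calV$}{V}}

Here $\theta=E\,ds$ and $\nu=G\,ds$. By Lemma \ref{lem:identities},
\begin{equation}\label{eq:Deltau}
 \Delta_fu=E'+AE+GE+2nDE=\Lambda+2DE,\qquad \Delta_f\varphi=(H+A)G-2nE^2 .
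\end{equation}
In particular, the two definitions of $V$ agree. By \eqref{eq:connection} and \eqref{eq:Theta}, $\Theta$ is diagonal. Its eigenvalues are $E'-E^2$ on $e_0$, $AE+E^2$ on $e_1$, and $DE$ on the horizontal space.

Write
\[
 Se_0=\phi e_0+\eta,\qquad Ue_0=\chi e_0+\chi_1e_1+\zeta,
\]
where $\eta$ and $\zeta$ are horizontal. These determine $Se_1=JSe_0$ and $Ue_1=-JUe_0$. Write the horizontal block of $S$ as $\psi I+S_0$ with $S_0$ trace-free, and let $U_0$ be the horizontal block of $U$. Then $t=2\phi+2n\psi$ and $\hat Se_0=-n\psi e_0+\eta$. The norms are
\begin{equation}\label{eq:norms}
 |S|^2=2\phi^2+2n\psi^2+4|\eta|^2+|S_0|^2,\qquad
 |U|^2=2\chi^2+2\chi_1^2+4|\zeta|^2+|U_0|^2 .
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $\Pi=D^2-B^2=2DE-E^2$. Then
\[
 \calV(h)=\calV_1+\calV_2+(2V-4nE^2)\chi_1^2+4(\Lambda-E^2)|S_0|^2+V|U_0|^2,
\]
where
\begin{align*}
 \calV_1={}&8n\Pi\phi^2-16nE^2\phi\psi+8n\big(\Lambda-(n+1)E^2\big)\psi^2\\
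 &-8nE^2\phi\chi+4nE(G-4E)\psi\chi+(2V-4nE^2)\chi^2,\\
 \calV_2={}&8(\Lambda+n\Pi)|\eta|^2-4E\big(G+(2n-4)E\big)\ip\eta\zeta+(4V-4nE^2)|\zeta|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Since $|Se_1|=|Se_0|$, we have
\[
 \ip\Theta{S^2}=(E'+AE)|Se_0|^2+DE\big(|S|^2-2|Se_0|^2\big).
\]
Together with \eqref{eq:Deltau}, this gives
\[
 4(\Delta_fu)|S|^2-8\ip\Theta{S^2}-8\ip{S\nu}{S\theta}
 =4\Lambda\big(|S|^2-2|Se_0|^2\big)+16nDE|Se_0|^2 .
\]
Inserting this into \eqref{eq:calV}, we obtain
\begin{align*}
 \calV(h)={}&4(\Lambda-E^2)\big(|S|^2-2|Se_0|^2\big)+8n\Pi|Se_0|^2+16E^2\ip{\hat Se_0}{Se_0}-8E^2|\hat Se_0|^2\\
 &+4E(4E-G)\ip{\hat Se_0}{Ue_0}-8nE^2\ip{Se_0}{Ue_0}-4nE^2|Ue_0|^2+V|U|^2 .
\end{align*}
Now use $|S|^2-2|Se_0|^2=2n\psi^2+2|\eta|^2+|S_0|^2$ and collect terms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weighted}}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
The second inequality of the theorem is the bound $E\geq(1-p/k)D$ of Proposition \ref{prop:ode}. For the first, it suffices by Proposition \ref{prop:energy} to show that
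\begin{equation}\label{eq:pointwise}
 \calV(h)\geq\tfrac12E^2|h|^2
\end{equation}
at each point with $s>0$. Divide $G$ by $E$, and divide $\Pi,\Lambda,V,\calV$ by $E^2$. This amounts to setting $E=1$ in Lemma \ref{lem:blocks}. Proposition \ref{prop:ode} then reads
\[
 \Pi\geq1,\qquad \Lambda\geq5n,\qquad G\geq2,\qquad V\geq\tfrac14G^2+6n .
\]

Put $\lambda=\phi-\psi-\chi/2$. Using $\Pi\geq1$ and then $\Lambda-n-2\geq2n$, we get
\begin{align*}
 \calV_1&\geq8n\lambda^2+8n(\Lambda-n-2)\psi^2+4n(G-6)\psi\chi+(2V-6n)\chi^2\\
 &\geq8n\lambda^2+16n^2\psi^2+4n(G-6)\psi\chi+\big(\tfrac12G^2+6\big)\chi^2\\
 &=8n\lambda^2+4n^2\psi^2+\tfrac13\big(6n\psi+(G-6)\chi\big)^2+\big(\tfrac16G^2+4G-6\big)\chi^2\\
 &\geq8\lambda^2+4n\psi^2+2\chi^2 .
\end{align*}
Since $\phi^2\leq3\lambda^2+3\psi^2+\frac34\chi^2$, it follows that
\[
 \calV_1\geq\phi^2+n\psi^2+\chi^2 .
\]

Next, $0\leq G+2n-4\leq G+2n$, so
\[
 \calV_2\geq48n|\eta|^2-4(G+2n)|\eta||\zeta|+(G^2+20n)|\zeta|^2\geq40n|\eta|^2+16n|\zeta|^2 .
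\]
Here we used $4G|\eta||\zeta|\leq4|\eta|^2+G^2|\zeta|^2$ and $8n|\eta||\zeta|\leq4n(|\eta|^2+|\zeta|^2)$.

Finally, the coefficients of $\chi_1^2$, $|S_0|^2$ and $|U_0|^2$ in Lemma \ref{lem:blocks} are at least $8$, $16$ and $6$. Comparing with \eqref{eq:norms} proves \eqref{eq:pointwise}.
\end{proof}

\section{Radial perturbations for \texorpdfstring{$k\leq p$}{k<=p}}\label{sec:radial}

The tensors $g_V=ds^2+a^2\sigma^2$ and $g_H=b^2\pi^*\bar g$ are smooth on $M$. In this section we consider
\begin{equation}\label{eq:radialh}
 h=\phi(s)\,g_V+\psi(s)\,g_H,
\end{equation}
where $\phi$ and $\psi$ are smooth even functions. We write $\tau=\phi-\psi$.

\subsection{The energy of a radial tensor}

\begin{lemma}\label{lem:radial}
If the tensor \eqref{eq:radialh} has compact support, then
\[
 \calE[h]=\int_M\Big(2(\phi'+F\phi+2nB\tau)^2+2n(\psi'-2B\tau)^2+8n(D^2-B^2)\tau^2\Big)e^f .
\]
\end{lemma}

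\begin{proof}
By \eqref{eq:connection},
\[
 |\nabla h|^2=2(\phi')^2+2n(\psi')^2+4n(B^2+D^2)\tau^2 .
\]
Also by \eqref{eq:connection}, for horizontal $X$ the planes $e_0\wedge X$ and $e_1\wedge X$ have sectional curvatures $-B'-B^2$ and $D^2-AB$. In an eigenframe of $h$,
\[
 \ip{\Rm(h)}{h}=\sum_i\Ric_{ii}h_i^2-\sum_{i<j}K_{ij}(h_i-h_j)^2 .
\]
The Ricci eigenvalues are $F'$, $AF$ and $BF$. Hence the integrand of $\calE[h]$ is
\[
 2(\phi')^2+2n(\psi')^2+4n(2D^2-B'-AB)\tau^2-2(F'+AF)\phi^2-4nBF\psi^2 .
\]
Subtract this from the integrand in the statement, and use $2\phi\tau+\psi^2=\phi^2+\tau^2$. The difference is
\[
 4F\phi\phi'+8nB\tau\tau'+2(F'+HF)\phi^2+4n(B'+HB)\tau^2
 =\frac1w\Big(w\big(2F\phi^2+4nB\tau^2\big)\Big)' .
\]
Since $w(0)=0$, this integrates to zero.
\end{proof}

\subsection{A square-integrable test tensor}

We now choose $h$ so that both squares in Lemma \ref{lem:radial} vanish. This means that
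\begin{equation}\label{eq:system}
 (e^fb^{2n}\phi)'=2nB\,e^fb^{2n}\psi,\qquad (b^2\psi)'=2B\,b^2\phi .
\end{equation}
As $B$ and $F$ are smooth and odd, this linear system is regular at $s=0$ and all of its solutions are even.

\begin{lemma}\label{lem:test}
Suppose $k\leq p$. Then \eqref{eq:system} has a solution with $\tau>0$ on $[0,\infty)$ for which the tensor \eqref{eq:radialh} belongs to $L^2(e^f)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sign}, $B\geq D>0$ for $s>0$. For $\ell>0$, take a solution with $\phi(\ell)>0$ and $\psi(\ell)=0$. Following \eqref{eq:system} backwards from $s=\ell$ shows that $\phi>0>\psi$ on $[0,\ell)$. Normalize this solution by $\tau(0)=1$, and let $\ell\to\infty$ along a subsequence for which the initial values converge. The limit is a nontrivial solution with $\phi\geq0\geq\psi$ on $[0,\infty)$. Since $\phi$ and $\psi$ cannot vanish together, $\tau>0$.

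By \eqref{eq:system} and $Bb^2\geq Db^2=a$,
\[
 (e^fb^{2m}\phi\psi)'=2B\,e^fb^{2m}(\phi^2+n\psi^2)\geq w|h|^2 .
\]
Since $\phi\psi\leq0$, integration gives $\int_0^\infty w|h|^2\,ds\leq-\phi(0)\psi(0)<\infty$.
\end{proof}

Let $h$ be this tensor. Choose radial cutoff functions $\rho_\ell$ with $|\rho_\ell'|\leq1$, equal to $1$ for $s\leq\ell$ and to $0$ for $s\geq\ell+2$. By Lemma \ref{lem:radial},
\begin{equation}\label{eq:cutoff}
 \calE[\rho_\ell h]=\int_M(\rho_\ell')^2|h|^2e^f+8n\int_M(D+B)E\,\rho_\ell^2\tau^2e^f .
\end{equation}
The first integral tends to zero as $\ell\to\infty$, because $h\in L^2(e^f)$.

\section{Conclusion: the stability trichotomy}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $k>p$. We first recall the weighted Poincar\'e inequality (compare \cite{deruelle} and \cite[\S3.3]{law}). By \eqref{eq:c} and $|\nabla f|^2\leq c$, every compactly supported $h$ satisfies
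\begin{equation}\label{eq:poincare}
 0\leq\int_M|\nabla h+\tfrac12df\otimes h|^2e^f\leq\int_M\Big(|\nabla h|^2-\frac c4|h|^2\Big)e^f .
\end{equation}
By Lemma \ref{lem:decay}, $c>0$.

Theorem \ref{thm:weighted} gives $\calE\geq0$. If strict stability fails, there are compactly supported tensors $h_j$ with $\int_M|h_j|^2e^f=1$ and $\calE[h_j]\to0$. The curvature is bounded, so the $h_j$ are bounded in $H^1(e^f)$. By Theorem \ref{thm:weighted}, $h_j\to0$ in $L^2$ on compact subsets of $M\setminus N$. Since $N$ has measure zero, Rellich's theorem implies that $h_j\to0$ in $L^2$ on every compact subset of $M$. As $|{\Rm}|\to0$ at infinity, it follows that $\int_M\ip{\Rm(h_j)}{h_j}e^f\to0$. Hence $\int_M|\nabla h_j|^2e^f\to0$, contradicting \eqref{eq:poincare}.

(ii) Let $k=p$. Then $u=0$ by Lemma \ref{lem:sign}, so $g$ is K\"ahler. In Proposition \ref{prop:energy} we have $\calV(h)=(\frac12R+\frac14|\nabla f|^2)|U|^2\geq0$, which recovers the linear stability proved in \cite{lavoyer-thompson}.

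Let $h$ be the tensor of Lemma \ref{lem:test}. By \eqref{eq:cutoff}, $\calE[\rho_\ell h]\to0$, whereas $\rho_\ell h\to h\neq0$ in $L^2(e^f)$. So the soliton is not strictly stable. For any compactly supported $h_1$ and all large $\ell$, the Cauchy--Schwarz inequality for the nonnegative form $\calE$ gives
\[
 \Big(\int_M\ip{\Delta_fh+2\Rm(h)}{h_1}e^f\Big)^2\leq\calE[\rho_\ell h]\,\calE[h_1] .
\]
Letting $\ell\to\infty$ shows that $\Delta_fh+2\Rm(h)=0$.

(iii) Let $k<p$. Then $(D+B)E\tau^2<0$ for all $s>0$, by Lemmas \ref{lem:sign} and \ref{lem:test}. So the second term of \eqref{eq:cutoff} is bounded above by a negative constant for $\ell\geq1$, while the first tends to zero. Thus $\calE[\rho_\ell h]<0$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dynamical}]
We use \cite[Theorems 1.2 and 1.3]{deruelle} in the same form as \cite[Corollary 1.4]{law}. Suppose that a complete, non-Ricci-flat steady gradient Ricci soliton is strictly linearly stable, has $\Ric\geq0$, and has curvature tending to zero at infinity. Then it is dynamically stable in the sense of the corollary. For $k>p$, these hypotheses hold by Theorem \ref{thm:main}(i) and Lemmas \ref{lem:appleton} and \ref{lem:decay}.
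\end{proof}

\begin{thebibliography}{99}

\bibitem{appleton} A. Appleton, \emph{A family of non-collapsed steady Ricci solitons in even dimensions greater or equal to four}, arXiv:1708.00161 (2017).

\bibitem{bb} L. B\'erard-Bergery, \emph{Sur de nouvelles vari\'et\'es riemanniennes d'Einstein}, Publ. Inst. \'Elie Cartan \textbf{6} (1982), 1--60.

\bibitem{biquard-ozuch} O. Biquard and T. Ozuch, \emph{Instability of conformally K\"ahler, Einstein metrics}, arXiv:2310.10109 (2023).

\bibitem{calabi} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 269--294.

\bibitem{cao} H.-D. Cao, \emph{Existence of gradient K\"ahler--Ricci solitons}, Elliptic and parabolic methods in geometry, A K Peters, 1996, 1--16.

\bibitem{chi} H.-D. Cao, R. Hamilton, and T. Ilmanen, \emph{Gaussian densities and stability for some Ricci solitons}, arXiv:math/0404165 (2004).

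\bibitem{dww} X. Dai, X. Wang, and G. Wei, \emph{On the variational stability of K\"ahler--Einstein metrics}, Comm. Anal. Geom. \textbf{15} (2007), 669--693.

\bibitem{deng-wang} Y. Deng and G. Wang, \emph{Classification of cohomogeneity one steady gradient Ricci solitons in dimensions four and five}, arXiv:2611.08206 (2026).

\bibitem{deruelle} A. Deruelle, \emph{Stability of non compact steady and expanding gradient Ricci solitons}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 2367--2405.

\bibitem{hall-murphy} S. Hall and T. Murphy, \emph{On the linear stability of K\"ahler--Ricci solitons}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3327--3337.

\bibitem{hhs} D. Han, A. G. Hebbar, and N. \v{S}e\v{s}um, \emph{Geometry of symmetric 4d steady solitons}, arXiv:2611.40481 (2026).

\bibitem{hughes} J. Hughes, \emph{$L^2$-instability of the Taub-Bolt metric under the Ricci flow}, arXiv:2408.15269 (2024).

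\bibitem{koiso} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. \textbf{73} (1983), 71--106.

\bibitem{lavoyer-thompson} L. Lavoyer and A. Thompson, \emph{Linear stability of steady and expanding K\"ahler--Ricci solitons}, arXiv:2609.21472 (2026).

\bibitem{law} M. B. Law, \emph{Uniqueness and stability of Appleton's solitons}, arXiv:2611.10444 (2026).

\bibitem{naff-ozuch} K. Naff and T. Ozuch, \emph{Linear stability and instability of K\"ahler Ricci solitons}, arXiv:2511.15885 (2025).

\bibitem{page-pope} D. N. Page and C. N. Pope, \emph{Inhomogeneous Einstein metrics on complex line bundles}, Classical Quantum Gravity \textbf{4} (1987), 213--225.

\bibitem{ribeiro-tran} E. Ribeiro Jr. and H. Tran, \emph{Steady conformally K\"ahler Ricci solitons with isoparametric potential}, arXiv:2610.40994 (2026).

\bibitem{stolarski} M. Stolarski, \emph{Steady Ricci solitons on complex line bundles}, arXiv:1511.04087 (2015).

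\bibitem{wink} M. Wink, \emph{Complete Ricci solitons via estimates on the soliton potential}, arXiv:1710.11108 (2017).

\end{thebibliography}

\end{document}
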